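# Volatility Distribution and Memory: Itô Models and Exact Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether an Itô model can reproduce both the probability density function (pdf) and the autocorrelation function of volatility. We construct a stationary ergodic model that matches exactly any bounded, continuous, positive pdf of finite variance together with any mixture of decaying exponentials. The Itô system has two state variables when the autocorrelation has finite initial slope, and three otherwise. For the power law $(1+t/\tau)^{-\beta}$ we also give an elliptic two-variable model in closed form. We prove that one variable is not enough, even for the inverse gamma pdf and two exponentials.

## 1 Introduction

Risk estimates depend on how large volatility can become and on how long it stays large. The first property is described by the pdf of volatility and the second by its autocorrelation function. Miccichè, Bonanno, Lillo and Mantegna [1] found that, for 100 US stocks, an Itô model with inverse gamma pdf improves on the lognormal and Hull–White models. Their fit is good for normalized volatility between 0.5 and 10, but the model has short memory. They left open the choice of an Itô model that describes the pdf and the autocorrelation together.

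Several partial answers are known. The closest to ours is due to Bibby, Skovgaard and Sørensen [2]. They obtain an essentially arbitrary pdf with a single exponential autocorrelation. For several exponentials they add one diffusion per exponential and work with infinitely divisible laws. Superpositions of Ornstein–Uhlenbeck type processes [3] give long memory, but they also need infinite divisibility and use infinitely many components. Scalar diffusions in a logarithmic potential [4], and their coordinate transforms [5], give power-law memory asymptotically. Fractional Pearson diffusions [6] are neither Markovian nor stationary. Kangaroo and renewal models [7,8] allow general pdfs and memory, but move by jumps. A recent two-dimensional Markov chain [9] produces persistent volatility without prescribing either function exactly.

In this paper we match both functions exactly with a continuous, ergodic Markov process. The autocorrelation can be any completely monotone function that decays from one to zero. We need neither infinite divisibility nor regularity at zero lag, and the number of variables does not grow with the number of time scales. Our results are mathematical, and no data are analyzed.

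## 2 Volatility models

Throughout, $p$ is a bounded, continuous, strictly positive pdf on $(0,\infty)$, with mean $m$ and finite variance $\Sigma^2$. Set

$$M(x)=\int_x^\infty (z-m)p(z)\,dz=\int_0^x(m-z)p(z)\,dz>0,\qquad D=M/p .$$

Our starting point is the model of Ref. [2],

$$dZ_s=-(Z_s-m)\,ds+\sqrt{2D(Z_s)}\,dW_s . \tag{1}$$

Its scale density $1/M$ is non-integrable at both ends, and its speed density is $p$. It therefore has a unique weak solution, which does not explode and is reversible and ergodic with pdf $p$. Moreover $\mathbb E[Z_s-m\mid Z_0]=(Z_0-m)e^{-s}$ [2]. For the inverse gamma pdf

$$p(x)\propto x^{-\alpha-1}e^{-b/x},\qquad \alpha>2, \tag{2}$$

one has $m=b/(\alpha-1)$ and $D(x)=x^2/(\alpha-1)$. Up to the unit of time this is the best model of Ref. [1], where the fitted values are $\alpha=5.27$ and $b=4.45$.

The target autocorrelation is

$$C(t)=\int_{(0,\infty)} e^{-\lambda t}\mu(d\lambda),\qquad \kappa=-C'(0+)=\int\lambda\,\mu(d\lambda)\in(0,\infty], \tag{3}$$

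where $\mu$ is any probability measure. This class includes finite sums of exponentials and stretched exponentials. It also includes $(1+(t/\tau)^{\gamma})^{-\beta/\gamma}$ for $0<\gamma\le1$ and $\beta>0$, the family used in Ref. [10] to separate short-lag from long-lag behavior.

Running Eq. (1) at a random constant rate drawn from $\mu$ gives both $p$ and $C$. That process is not ergodic, since each path displays a single exponential. Letting the rate vary can restore ergodicity, but in general it changes $C$.

Our first model lets the rate vary *only while volatility is at its mean*:

$$d\sigma_t=-\Lambda(Y_t)(\sigma_t-m)\,dt+\sqrt{2\Lambda(Y_t)D(\sigma_t)}\,dW_t,\qquad Y_t=U_{L_t}. \tag{4}$$

Here $L$ is the local time of $\sigma$ at $m$, defined by Tanaka's formula

$$|\sigma_t-m|=|\sigma_0-m|+\zeta_t+L_t,\qquad \zeta_t=\int_0^t\operatorname{sgn}(\sigma_r-m)\,d\sigma_r . \tag{5}$$

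The geometry is that of comb and Walsh diffusions [11,12]. The driver $U$ is a Markov process with an invariant measure $\nu$ of total mass $\kappa$. We use three drivers.

**(I)** For $\kappa<\infty$, $U_r=U_0+r$ on the circle $\mathbb R/\mathbb Z$, with $\nu=\kappa\,dy$. This is the flow of the vector field $w=1$.

**(II)** For $\kappa=\infty$, $U$ is the flow of $w(y)=\rho(y)(1,\sqrt2)$ on the torus $\mathbb R^2/\mathbb Z^2$ with the origin removed. Here $\rho=\sin^2\pi y_1+\sin^2\pi y_2$ and $\nu=dy/\rho$. This is a Stepanoff flow [13]. The measure $\nu$ is infinite because $\rho$ vanishes quadratically, and invariant because $w/\rho$ is constant.

**(III)** For any $\kappa$, $U$ is reflecting Brownian motion on $[0,\kappa]$, or on $[0,\infty)$ if $\kappa=\infty$, with $\nu=dy$.

Each driver has a time reversal under $\nu$: the backward flow in cases (I) and (II), and $U$ itself in case (III). The drivers and their reversals share the following recurrence property.

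**(R)** If $\nu(G)>0$, then for $\nu$-almost every starting point the process almost surely spends infinite time in $G$.

This is classical for (I) and (III). In case (II), an orbit that avoids the origin is an orbit of the ergodic linear flow, with speed multiplied by $\rho\le2$. So (R) follows from Birkhoff's theorem.

We choose a Borel function $\Lambda$ with values in $(0,\infty)$ that maps $\nu$ to the measure $\lambda\,\mu(d\lambda)$. Explicitly, let

$$q(u)=\inf\Big\{\lambda:\int_{(0,\lambda]}\lambda'\mu(d\lambda')\ge u\Big\}.$$

In the three cases take $\Lambda(y)$ to be $q(\kappa y)$ with $y\in[0,1)$, $q(\nu\{\rho\ge\rho(y)\})$, and $q(y)$, respectively. In each case the argument of $q$ maps $\nu$ to Lebesgue measure on $(0,\kappa)$. On the null set where the result is not in $(0,\infty)$, put $\Lambda=1$. With $h=1/\Lambda$, the measure $h\nu$ is a probability under which $\Lambda$ has law $\mu$. We write $\Pi=p\otimes h\nu$.

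For the first two drivers the local time can be eliminated. Let $\Phi$ be the flow of $w$ and put $\Theta_t=\Phi_{-|\sigma_t-m|}(Y_t)$. We shall show that Eq. (4) becomes the ordinary Itô system

$$\begin{aligned}
d\sigma&=-\tilde\Lambda\,(\sigma-m)\,dt+\sqrt{2\tilde\Lambda D(\sigma)}\,dW,\\
d\Theta&=-w(\Theta)\operatorname{sgn}(\sigma-m)\,d\sigma+\tilde\Lambda D(\sigma)\,(w\cdot\nabla w)(\Theta)\,dt ,
\end{aligned} \tag{6}$$

where $\tilde\Lambda=\Lambda(\Phi_{|\sigma-m|}\Theta)$. In case (I) this simplifies to $\tilde\Lambda=\Lambda(\Theta+|\sigma-m|)$ and $d\Theta=-\operatorname{sgn}(\sigma-m)\,d\sigma$.

Our second model is designed for $C(t)=(1+t/\tau)^{-\beta}$, $\beta>0$. In time units where $\tau=2$, it reads

$$\begin{aligned}
d\sigma&=-v(R)(\sigma-m)\,dt+\sqrt{2v(R)D(\sigma)}\,dW,\\
dR&=(2v(R)-\beta)\,dt+\sqrt{2R}\,dW',\qquad
\frac1{v(R)}=\int_0^1 r^\beta e^{R(1-r)}\,dr ,
\end{aligned} \tag{7}$$

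with $W$ and $W'$ independent. It is elliptic on $(0,\infty)^2$, and for the pdf (2) its coefficients are real analytic.

## 3 Exact Results

We begin with the general model.

**Theorem 1.** *Let $p$ be as above, let $C$ be given by Eq. (3), and take any driver allowed by the value of $\kappa$. Then Eq. (4) has a stationary, ergodic, Markov solution $(\sigma,Y)$ with continuous paths and stationary law $\Pi$. The volatility has pdf $p$ and autocorrelation $C$ at every lag, and*

$$\mathbb E[\sigma_T\mid\mathcal F_t]=m+(\sigma_t-m)e^{-\Lambda(Y_t)(T-t)},\qquad t\le T. \tag{8}$$

*With driver (I) or (II), $(\sigma,\Theta)$ solves the Itô system (6), in two or three variables respectively. It is the only solution in law with its initial distribution. With driver (III), the two-variable process $(\sigma,Y)$ is reversible.*

By the spectral theorem, every square-integrable observable of a reversible ergodic diffusion has an autocorrelation of the form (3). Theorem 1 thus identifies the whole class available to such diffusions, and shows that the pdf places no restriction on it.

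The proof uses two standard tools. First, let $\ell$ be the local time of $Z$ at $m$. The excursions of $Z$ from $m$, indexed by $\ell$, form a Poisson point process. There is a constant $c>0$ such that, for every starting point and every Borel $\varphi\ge0$,

$$\mathbb E_x\int_0^\infty\varphi(Z_s,\ell_s)\mathbf 1_{\{\ell_s>0\}}\,ds=c\int_0^\infty\!\!\int_0^\infty\varphi(z,r)\,p(z)\,dz\,dr \tag{9}$$

(see Refs. [14,15]).

The second tool is the balayage formula of Azéma and Yor [16; 17, Ch. VI, §4]. Let $I$ be a continuous local martingale and $K$ a bounded predictable process. Let $g_t$ be the last zero of $I$ in $[0,t]$, with $g_t=0$ if there is none. Then

$$K_{g_t}I_t=K_0I_0+\int_0^tK_{g_r}\,dI_r. \tag{10}$$

**Proof of Theorem 1.**

*Construction.* Take the stationary solution $Z$ of Eq. (1) and an independent driver $U$. Let $\mathbb Q$ be their joint σ-finite law when $U_0$ is distributed according to $\nu$. Then $\mathbb P=h(U_0)\,\mathbb Q$ is an equivalent probability measure. Define

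$$\tilde X_s=(Z_s,U_{\ell_s}),\qquad B_s=\int_0^s h(U_{\ell_r})\,dr .$$

Conditioning on $Z$ and using the invariance of $\nu$ gives $\mathbb Q[B_s]=s$. Hence $B$ is finite, continuous and strictly increasing.

We also have $B_\infty=\infty$. Choose $\varepsilon>0$ with $\nu\{h\ge\varepsilon\}>0$. Excursions lasting longer than one occur at the points of a Poisson process in local time, independently of $U$. By (R), infinitely many of them occur while $h(U)\ge\varepsilon$, and each of these adds at least $\varepsilon$ to $B$.

Let $A=B^{-1}$ and $X_t=(\sigma_t,Y_t)=\tilde X_{A_t}$. This is a time change of a strong Markov process by a continuous additive functional, so it is Markov. Its paths are continuous, and $A_t=\int_0^t\Lambda(Y_r)\,dr$. The time-change theorem for stochastic integrals turns Eq. (1) into Eq. (4), with a new Wiener process and $L_t=\ell_{A_t}$. For $\mathcal F_t$ we use the time-changed filtration, with the whole path of $U$ included in $\mathcal F_0$.

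*Stationarity.* Let $\hat{\mathbb Q}$ and $\hat{\mathbb E}$ refer to the same construction with the reversed driver. The process $Z$ is reversible, and its reversal on $[0,s]$ has local time $\ell_s-\ell_{s-r}$. Conditioning on $Z$ shows that $(\tilde X_{s-r})_{r\le s}$ under $\mathbb Q$ has the law of $(\tilde X_r)_{r\le s}$ under $\hat{\mathbb Q}$.

For bounded continuous $f,g$ and $z>0$, the substitution $t=B_s$ gives

$$\int_0^\infty e^{-zt}\,\mathbb E[f(X_0)g(X_t)]\,dt=\int_0^\infty\mathbb Q\big[(hf)(\tilde X_0)\,e^{-zB_s}\,(hg)(\tilde X_s)\big]\,ds .$$

Reversal leaves $B_s$ unchanged and exchanges $f$ with $g$. By uniqueness of Laplace transforms and continuity in $t$,

$$\mathbb E[f(X_0)g(X_t)]=\hat{\mathbb E}[g(X_0)f(X_t)].$$

Taking $f=1$ shows that $X_t$ has law $\Pi$, so $X$ is stationary and $\sigma_t$ has pdf $p$. For driver (III), $\hat{\mathbb E}=\mathbb E$, which gives reversibility.

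*Autocorrelation.* Fix $T$, and for $t\le T$ set

$$I_t=(\sigma_t-m)e^{A_t},\qquad K_t=\exp\big[-\Lambda(Y_t)(T-t)-A_t\big].$$

By Eq. (4), $I$ is a continuous local martingale. The process $K$ is bounded by one. It is predictable because it is a Borel function of continuous adapted processes.

On $[g_t,t]$ the local time does not increase. Thus $Y$ is constant there and $A$ grows at the constant rate $\Lambda(Y_t)$. It follows that $K_t=K_{g_t}$. By Eq. (10),

$$J_t=K_tI_t=(\sigma_t-m)e^{-\Lambda(Y_t)(T-t)}$$

is a local martingale. Since $J\ge-m$ and $J_0$ is integrable, $J$ is a supermartingale. Stationarity gives $\mathbb E J_T=0$, and the independence of $\sigma_0$ and $Y_0$ gives $\mathbb E J_0=0$. Hence $J$ is a martingale, which is Eq. (8). Consequently

$$\operatorname{Cov}(\sigma_0,\sigma_T)=\mathbb E\big[(\sigma_0-m)^2e^{-\Lambda(Y_0)T}\big]=\Sigma^2C(T).$$

*Ergodicity.* Let $f$ be a bounded Borel function with $f(X_t)=f(X_0)$ almost surely for each $t$. We must show that $f$ is constant $\Pi$-almost everywhere. Since $dB_s=h\,ds$ with $h>0$, Fubini's theorem gives $f(\tilde X_s)=f(\tilde X_0)$ for almost every $s$, almost surely.

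Condition on $U$ and $Z_0$, and apply Eq. (9) to $\varphi(z,r)=|f(z,U_r)-f(Z_0,U_0)|$. With $\bar f(y)=\int f(z,y)p(z)\,dz$, we obtain

$$\bar f(U_r)=f(Z_0,U_0)\quad\text{for almost every }r,\ \text{almost surely}.$$

By (R), the sets $\{\bar f<k\}$ and $\{\bar f>k\}$ cannot both have positive measure for any number $k$. So $\bar f$ is constant almost everywhere, and therefore so is $f$.

*Itô form and uniqueness.* For drivers (I) and (II), Eq. (5) gives

$$\Theta_t=\Phi_{L_t-|\sigma_t-m|}(Y_0)=\Phi_{-\zeta_t}(\Theta_0).$$

Itô's formula, with $d\langle\zeta\rangle=2\tilde\Lambda D(\sigma)\,dt$, yields Eq. (6). The map $(\sigma,Y)\mapsto(\sigma,\Theta)$ is a homeomorphism, so it preserves stationarity, ergodicity and the Markov property.

Conversely, take any solution of Eq. (6) with the same initial law. Its second equation has Lipschitz coefficients when regarded as driven by $\zeta$. Hence $\Theta_t=\Phi_{-\zeta_t}(\Theta_0)$, and $Y_t:=\Phi_{|\sigma_t-m|}\Theta_t$ equals $\Phi_{L_t}(Y_0)$.

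On the clock $A_t=\int_0^t\Lambda(Y_r)\,dr$, the volatility solves Eq. (1). If $A_\infty<\infty$, extend this solution beyond $A_\infty$. Weak uniqueness for Eq. (1) fixes the joint law of $(Z,Y_0)$. Finally, $B_{A_t}=t$ and $B$ is finite at finite times. Thus $A_\infty=\infty$ and $A=B^{-1}$, so the solution has the law constructed above. ∎

The coefficients in Eq. (6) are discontinuous and its noise is degenerate. For power-law memory, the second model avoids both features.

**Theorem 2.** *For every $p$ as above and every $\beta>0$, Eq. (7) has a stationary, reversible, ergodic solution. Its volatility has pdf $p$ and autocorrelation $(1+t/2)^{-\beta}$ for all $t\ge0$.*

**Proof.** We use a Doob transform of the squared Bessel operator $\Delta=R\,\partial_R^2+(\beta+2)\partial_R$. Let

$$H_t(R)=\int_0^{1/(1+t)}r^\beta e^{-Rr}\,dr,\qquad H=H_0,$$

so that $v=e^{-R}/H$. Since $\Delta(r^\beta e^{-Rr})=-\partial_r(r^{\beta+2}e^{-Rr})$, we have

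$$\Delta H_t=-(1+t)^{-\beta-2}e^{-R/(1+t)}=\partial_tH_t,\qquad \Delta H=-vH. \tag{11}$$

Integration by parts gives $RH'=e^{-R}-(\beta+1)H$. The generator of $R$ is therefore

$$\mathcal L=\Delta+2R\,(H'/H)\,\partial_R .$$

Its scale density $R^{-\beta-2}H^{-2}$ is non-integrable at both ends, because $H(0)>0$ and $H\sim\Gamma(\beta+1)R^{-\beta-1}$ at infinity. Its speed density $R^{\beta+1}H^2$ is integrable. So $R$ does not explode, and it has a stationary version that is reversible and ergodic.

Take this version, independent of the stationary process $Z$, and put $\sigma_t=Z_{A_t}$ with $A_t=\int_0^tv(R_r)\,dr$. This solves Eq. (7). Conditioning on the path of $R$ shows that the pair is stationary and reversible, that $\sigma_t$ has pdf $p$, and that its autocorrelation is $\mathbb E\,e^{-A_t}$. The transition density of $Z$ is positive, so an invariant function of the pair depends on $R$ only. It is then constant, which proves ergodicity.

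By Eq. (11), $u=H_t/H$ solves $\partial_tu=\mathcal Lu-vu$, with $u(0,\cdot)=1$ and $0<u\le1$. Thus $e^{-A_r}u(t-r,R_r)$ is a bounded martingale, and $\mathbb E[e^{-A_t}\mid R_0]=u(t,R_0)$. Averaging over the stationary law of $R_0$, we find that $\mathbb E\,e^{-A_t}$ is proportional to

$$\begin{aligned}
\int_0^\infty H_tH\,R^{\beta+1}dR&=\Gamma(\beta+2)\int_0^{1/(1+t)}\!\!\int_0^1\frac{(rr')^\beta}{(r+r')^{\beta+2}}\,dr'\,dr\\
&=\Gamma(\beta+2)\int_{1+t}^\infty\int_1^\infty\frac{dk'\,dk}{(k+k')^{\beta+2}}=\Gamma(\beta)\,(2+t)^{-\beta},
\end{aligned}$$

where $k=1/r$ and $k'=1/r'$. Dividing by the value at $t=0$ completes the proof. ∎

We now show that a second variable is necessary. We consider all regular diffusions on an interval [14]. These include the scalar Itô equations with non-vanishing noise, under the usual local integrability conditions. We also allow volatility to be an arbitrary function of the diffusion.

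**Theorem 3.** *Let $p$ be the inverse gamma pdf (2) and let $\lambda>1$. There is $a_0>0$ such that the following holds for $0<a<a_0$. No process $g(X_t)$, with $X$ a stationary regular diffusion on an interval and $g$ Borel, has both the pdf $p$ and the autocorrelation*

$$C(t)=a\,e^{-t}+(1-a)\,e^{-\lambda t}.$$

This $C$ has finite $\kappa$, so Theorem 1 realizes the same pair with two variables.

**Proof.** Suppose that such processes exist along a sequence $a\to0$. Unspecified constants below are independent of $a$.

*Reduction to a differential equation.* The stationary law $\pi$ of $X$ has no atoms, because $g(X)$ has a density. In a suitable scale coordinate $\xi$, the generator is $\frac{d}{d\pi}\frac{d}{d\xi}$. It is self-adjoint in $L^2(\pi)$, with zero flux at both ends [14].

By the spectral theorem, $g-m=\psi+\chi$, where $\psi$ and $\chi$ are eigenfunctions with eigenvalues $-1$ and $-\lambda$, and $\|\psi\|^2=a\Sigma^2$. Their continuous versions satisfy

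$$\frac{d\psi}{d\xi}=\int_{>\xi}\psi\,d\pi,\qquad \frac{d\chi}{d\xi}=\lambda\int_{>\xi}\chi\,d\pi .$$

Suppose $g'(\xi_0)=0$ at an interior point. On $G=[\xi_0,\xi_0+\varepsilon]$ these formulas give $|g-g(\xi_0)|\le k\varepsilon\,\pi(G)$, with $k$ independent of small $\varepsilon$. Then $\pi(G)\le2\|p\|_\infty k\varepsilon\,\pi(G)$, which is impossible for small $\varepsilon$. We may therefore assume $g'>0$ and use $x=g(\xi)\in(0,\infty)$ as the coordinate.

The semigroup $P_t$ of a one-dimensional diffusion preserves monotonicity, as one sees by coupling two copies when they meet. Hence $\psi=\lim_{t\to\infty}e^tP_t(g-m)$ is nondecreasing. It is nonconstant with mean zero, so $\Psi(x)=\int_x^\infty\psi p>0$. Put

$$\theta=1-1/\lambda,\qquad \phi=\theta\psi,\qquad \eta=\theta\Psi/M .$$

Then $dg/d\xi=\Psi+\lambda(M-\Psi)=\lambda M(1-\eta)$, so $0<\eta<1$. With primes now denoting derivatives in $x$,

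$$\phi'=\frac{(1-\theta)\eta}{1-\eta},\qquad D\eta'=(x-m)\eta-\phi . \tag{12}$$

Multiplying the second equation by $M$ and differentiating gives

$$(MD\eta')'=-MF(\eta),\qquad F(\eta)=\frac{\eta(\eta-\theta)}{1-\eta}. \tag{13}$$

If $\langle\cdot\rangle_x$ denotes the average over $z\in(0,x)$ with weight $p(z)$, we also have

$$\eta(x)=\frac{\langle-\phi\rangle_x}{\langle m-z\rangle_x}. \tag{14}$$

Since $\eta<1$, this forces $\phi(0+)\ge-m$. By Eq. (12), $MD\eta'\to0$ as $x\to0$. Thus

$$MD\eta'(x)=-\int_0^xMF(\eta)\,dz. \tag{15}$$

*Small volatility.* We show that $\eta\to0$ uniformly on bounded intervals as $a\to0$. Let $\eta_0=(1+\theta)/2$ and $x_0=\inf\{x:\eta(x)\le\eta_0\}\in[0,\infty]$.

On $(0,x_0)$, Eq. (15) shows that $\eta$ decreases. The function $F$ increases on $[\theta,1)$, so there

$$-MD\eta'\ge F(\eta(x))\int_0^xM\,dz .$$

For the pdf (2), $MD\propto x^{3-\alpha}e^{-b/x}$. For $x\le m$ this gives

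$$(MD)'=M\,\frac{(3-\alpha)x+b}{\alpha-1}\le2mM .$$

Consequently $-\eta'\ge F(\eta)/2m\ge c_1/(1-\eta)$. Integration yields $(1-\eta)^2\ge2c_1x$ for $x<\min(x_0,m)$.

For $x_0\le x<m$, the numerator in Eq. (14) is nonincreasing, and so is at most $\eta_0m$. The denominator is at least $m-x$. Thus $\eta\le\eta_0m/(m-x)$.

Together with Eq. (12), these two bounds give $0\le\phi'\le c_2/\sqrt x$ on a fixed interval $(0,x_1]$. Hence $\phi(x)-\phi(0+)\le2c_2\sqrt x$ there. Since $\phi$ is monotone and tends to zero in $L^2(p)$, it tends to zero at every fixed $x>0$. It follows that $\phi(0+)\to0$.

By Eq. (14), $\eta(x)\le|\phi(0+)|/\langle m-z\rangle_x$. The denominator is positive and decreasing in $x$, which proves the claim.

*Large volatility.* In the variable $u=\ln x$, Eq. (13) reads

$$\ddot\eta=\gamma(u)\dot\eta-(\alpha-1)F(\eta),\qquad \gamma(u)=\alpha-2-be^{-u}.$$

Fix $u_1$ such that $\gamma\ge(\alpha-2)/2$ for $u\ge u_1$. Define

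$$V(\eta)=(\alpha-1)\int_0^\eta F,\qquad E=\tfrac12\dot\eta^2+V(\eta).$$

The potential $V$ decreases on $[0,\theta]$ and increases to $+\infty$ on $[\theta,1)$. The energy satisfies $\dot E=\gamma\dot\eta^2$, so it is nondecreasing after $u_1$. For small $a$, the preceding step gives $\eta<\theta/2$ up to $u_1$, and $E(u_1)\ge V(\eta(u_1))\to0$.

The function $\eta$ must exceed $\theta$ somewhere. Otherwise Eq. (15) would give $\eta'\ge k/(MD)$ for large $x$ and some $k>0$. Since $\int^\infty dx/(MD)=\infty$, this contradicts $\eta<1$.

Thus $\eta$ crosses $[\theta/2,\theta]$ after $u_1$. For small $a$, we have $\dot\eta^2=2E-2V(\eta)\ge|V(\theta/2)|$ during the crossing. The crossing therefore raises $E$ by at least

$$\frac{\alpha-2}{2}\cdot\frac\theta2\,|V(\theta/2)|^{1/2},$$

a positive amount independent of $a$. For small $a$ we conclude that eventually $E\ge e_0$ for some $e_0>0$.

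Choose $\eta_1\in(\theta,1)$ with $V(\eta_1)=e_0/2$. From then on, $\dot\eta^2\ge e_0$ whenever $\eta\le\eta_1$. Every critical point has $\eta>\eta_1$, hence $\ddot\eta<0$, and is a strict maximum. So $\eta$ is eventually monotone. Being bounded, it cannot remain in the region $\eta\le\eta_1$. Eventually, therefore,

$$\ddot\eta\le(\alpha-2)|\dot\eta|-(\alpha-1)F(\eta_1).$$

On this final monotone stretch $\int|\dot\eta|\,du\le1$. Integration gives $\dot\eta\to-\infty$, which contradicts $\eta>0$. ∎

In summary, the pdf and the memory of volatility can be prescribed independently and exactly in an ergodic Itô model of fixed small dimension. The pdf can be the inverse gamma fit of Ref. [1], or any bounded, continuous, positive fit of finite variance that also covers the low-volatility region. For completely monotone autocorrelations with finite initial slope, two state variables always suffice and one may fail. With infinite initial slope, three variables suffice in ordinary Itô form, and two suffice with the Brownian driver run on local time. In that case the cusp of $C$ comes from rare episodes of fast mean reversion, and the volatility remains a continuous semimartingale.

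We have not shown that smooth elliptic coefficients can be used for every $C$, or that two variables suffice in ordinary Itô form when $\kappa=\infty$. Statistics beyond the pdf and the autocorrelation will be needed to choose between these models on market data.

## References

[1] S. Miccichè, G. Bonanno, F. Lillo, R.N. Mantegna, Physica A 314 (2002) 756.

[2] B.M. Bibby, I.M. Skovgaard, M. Sørensen, Bernoulli 11 (2005) 191.

[3] O.E. Barndorff-Nielsen, Theory Probab. Appl. 45 (2001) 175.

[4] S. Marksteiner, K. Ellinger, P. Zoller, Phys. Rev. A 53 (1996) 3409.

[5] S. Miccichè, Modeling long-range memory with stationary Markovian processes, arXiv:0806.0722.

[6] N.N. Leonenko, M.M. Meerschaert, A. Sikorskii, Comput. Math. Appl. 66 (2013) 737.

[7] A. Brissaud, U. Frisch, J. Math. Phys. 15 (1974) 524.

[8] M. Anzarut, R.H. Mena, A Harris process to model stochastic volatility, arXiv:1605.05382.

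[9] K. Lee, K.T. Kayaki, Long-memory GARCH via a two-dimensional Markov chain, arXiv:2607.25189.

[10] M. Bennedsen, A. Lunde, M.S. Pakkanen, J. Financial Econometrics 20 (2022) 961.

[11] G.H. Weiss, S. Havlin, Physica A 134 (1986) 474.

[12] J.B. Walsh, Astérisque 52–53 (1978) 37.

[13] J.C. Oxtoby, Proc. Amer. Math. Soc. 4 (1953) 982.

[14] K. Itô, H.P. McKean, *Diffusion Processes and Their Sample Paths*, Springer, 1965.

[15] J. Pitman, M. Yor, Bernoulli 9 (2003) 1.

[16] J. Azéma, M. Yor, Astérisque 52–53 (1978) 3.

[17] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
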